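\documentclass[11pt, letterpaper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathbb{H}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A punctured half-plane]{On the Hardy and Bergman numbers of a punctured half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the right half-plane with the powers of $2$ removed has Hardy number $1$ and Bergman number between $6/5$ and $2$. This gives a short proof of the theorem of Betsakos and Karamanlis that some planar domain $D$ satisfies $0<h(D)<b(D)<+\infty$. The strict inequality between the two numbers comes from one application of the Schwarz lemma. In a separate section, we recover their other results on the Bergman number from Schottky's theorem.
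\end{abstract}

\maketitle

\section{Introduction}

Information about the range of a holomorphic function is often enough to place the function in a Hardy or a Bergman space. The Hardy and Bergman numbers of a domain measure how much can be concluded in this way. This note concerns the gap between them.

\medskip

Let $\D$ be the unit disk, and write $\Hol(\D,D)$ for the family of holomorphic maps of $\D$ into a domain $D\subset\C$. For $p>0$ and $\alpha>-1$, membership of a holomorphic function $f$ in the Hardy space $H^p$ and in the weighted Bergman space $A^p_\alpha$ means, respectively, that
\[
\sup_{0<r<1}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<+\infty,
\qquad
\int_{\D}|f(z)|^p(1-|z|)^\alpha\,dA(z)<+\infty.
\]
With the convention $\sup\emptyset=0$, put
\[
h(f)=\sup\{p:\ f\in H^p\},\qquad
b(f)=\sup\Big\{\frac{p}{\alpha+2}:\ f\in A^p_\alpha\Big\}.
\]
The Hardy number of $D$, due to Hansen \cite{Hans}, and the Bergman number of $D$, due to Karafyllia \cite{Krf}, are
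\[
h(D)=\inf_{f\in\Hol(\D,D)}h(f),\qquad b(D)=\inf_{f\in\Hol(\D,D)}b(f).
\]

One always has $h(D)\leq b(D)$, and the work of Karafyllia and Karamanlis \cite{KK} gives equality for simply connected domains. Betsakos and Cruz-Zamorano \cite{BZ} found domains with $h(D)<b(D)=+\infty$, and asked whether the numbers can differ when both are finite. Contreras, Cruz-Zamorano, and Rodr\'iguez-Piazza \cite{CZRP} gave examples with $0=h(D)<b(D)<+\infty$. Betsakos and Karamanlis \cite[Theorem 1.1]{BK} then obtained a domain with $0<h(D)<b(D)<+\infty$.

The proof in \cite{BK} starts from an inductively constructed domain of small Hardy number \cite[Theorem 5.2]{CZKR}, and expresses the Bergman number through hyperbolic distances \cite[Theorem 1.2]{CZRP}. The lower bound for these distances uses Weitsman's symmetrization theorem and the Beardon--Pommerenke inequality. The upper bound requires integral estimates in an auxiliary slit domain. We give a proof that needs none of these. Throughout, $\Ha=\{w:\re w>0\}$.

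\begin{theorem}\label{T1}
The domain $D=\Ha\setminus\{2^n:\ n\in\Z\}$ satisfies
\[
h(D)=1\qquad\text{and}\qquad \frac65\leq b(D)\leq 2.
\]
In particular, $0<h(D)<b(D)<+\infty$.
\end{theorem}

The idea of raising $b$ while preserving $h$ by deleting a countable set comes from \cite{BZ}. Geometric sequences of punctures appear in \cite{CZRP} and \cite{BK}, and the link between $b$ and pointwise growth is the theme of \cite{CZRP}. Our contribution is to place the punctures in a half-plane. Then $D$ contains a quadrant, which makes $b(D)$ finite. Moreover, each puncture turns a map into $D$ into a bounded function without zeros, and the Schwarz lemma for that function already gives $b(D)>1$. The proof is in Section 3.

\medskip

The remaining results are not needed for Theorem \ref{T1}. We include them because the same approach, through a bound for $f'/f$, also shortens the other estimates of Bergman numbers in \cite{BK}. The first is \cite[Theorem 1.2]{BK}.

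\begin{theorem}\label{T2}
Suppose that a domain $G$ omits points $z_1,z_2,\dots$ whose moduli increase to infinity and satisfy $|z_{j+1}|\leq M|z_j|$ for all $j$. Then $b(G)\geq c/(M+1)$, where $c>0$ is an absolute constant.
\end{theorem}

For $a\in(0,\pi]$, let $S_a=\{re^{it}:\ r>0,\ |t|<a\}$.

\begin{theorem}\label{T3}
Let $G$ be a domain containing $S_a$, and suppose that
\begin{equation}\label{dense}
\lim_{R\to+\infty}\frac{\dist(Rw,\C\setminus G)}{R}=0\quad\text{for every }w\in\C\setminus S_a.
\end{equation}
Then $b(G)=\frac{\pi}{2a}$.
\end{theorem}

Condition \eqref{dense} holds when $\C\setminus S_a$ lies within a bounded distance of $\C\setminus G$. This is so for $a<\pi$ and $G=\C\setminus E_a$, where $E_a=(\Z+i\Z)\setminus\overline{S_a}$. It is also so for $a=\pi$ and $G=\C\setminus\{-r_1,-r_2,\dots\}$, where the $r_j>0$ increase to infinity with bounded gaps. Thus Theorem \ref{T3} contains \cite[Theorems 1.3 and 1.4]{BK}. It also allows both numbers to be prescribed.

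\begin{corollary}\label{C1}
If $1/2\leq p<q<+\infty$, then some domain $G$ has $h(G)=p$ and $b(G)=q$.
\end{corollary}

These three statements are proved in Section 4.

\section{Preliminaries}

The Schwarz--Pick lemma for the half-plane states that
\begin{equation}\label{SP}
(1-|z|^2)|u'(z)|\leq 2\re u(z),\qquad u\in\Hol(\D,\Ha),\ z\in\D.
\end{equation}
If $g\in\Hol(\D,\D)$ has no zeros, we may take $u=-\log g$ and obtain
\begin{equation}\label{zerofree}
(1-|z|^2)|g'(z)|\leq 2|g(z)|\log\frac{1}{|g(z)|}\leq\frac2e.
\end{equation}
This well-known inequality is the first case of Krzy\.z's coefficient problem; see \cite{MSUV}.

We quote two textbook results. The first is the uniformization theorem for planar domains \cite[Theorem 16.5.1]{Con2}. The second goes back to Fatou and to F. and M. Riesz; see \cite[Theorems 2.2 and 2.6]{Dur}.

\begin{known}\label{TA}
If a domain $G\subset\C$ omits at least two points, then there is a covering map $F\in\Hol(\D,G)$. That is, $F$ is onto, and each point of $G$ lies in a disk $U\subset G$ such that $F$ maps every component of $F^{-1}(U)$ conformally onto $U$.
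\end{known}

\begin{known}\label{TB}
A nonconstant $F\in H^1$ has a finite radial limit $F^*(\zeta)$ at almost every $\zeta\in\partial\D$, and $F(0)$ is the mean value of $F^*$. For each $c\in\C$, the set where $F^*=c$ has measure zero.
\end{known}

The next lemma is the elementary part of the relation between Bergman numbers and growth studied in \cite{CZRP}.

\begin{lemma}\label{L1}
Let $f$ be holomorphic in $\D$ and let $\gamma>0$.\\
{\rm (a)} If $(1-|z|)^\gamma|f(z)|$ is bounded in $\D$, then $b(f)\geq1/\gamma$.\\
{\rm (b)} If $|f(r)|\geq(1-r)^{-\gamma}$ for $0<r<1$, then $b(f)\leq1/\gamma$.
\end{lemma}

\begin{proof}
(a) For every $p>0$ we have $f\in A^p_{p\gamma}$, since the integrand is bounded. Hence $b(f)\geq p/(p\gamma+2)$, and we let $p\to+\infty$.

(b) Let $f\in A^p_\alpha$. On the disk with center $r$ and radius $(1-r)/2$, the ratio $(1-|z|)/(1-r)$ lies between $1/2$ and $3/2$. The sub-mean value inequality for $|f|^p$ on this disk therefore shows that $(1-r)^{\alpha+2}|f(r)|^p$ is bounded for $0<r<1$. This forces $p\gamma\leq\alpha+2$.
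\end{proof}

\section{Proof of Theorem \ref{T1}}

We begin with the Hardy number. The following lemma is a special case of the invariance of $h$ under removal of polar sets \cite[Theorem 2.4(i)]{KS}. We include a proof, which uses a classical argument associated with Frostman.

\begin{lemma}\label{L2}
If $E\subset\Ha$ has no accumulation point in $\Ha$, then the domain $G=\Ha\setminus E$ satisfies $h(G)=1$.
\end{lemma}

\begin{proof}
If $f\in\Hol(\D,G)$ and $0<p<1$, then $\cos(p\pi/2)|f|^p\leq\re (f^p)$. The right-hand side is harmonic, so $f\in H^p$. Hence $h(G)\geq1$.

For the reverse inequality, it suffices to show that a covering map $F:\D\to G$ is not in $H^1$. No radial limit $w=F^*(\zeta)$ lies in $G$. Otherwise, take a disk $U\ni w$ as in Theorem \ref{TA}. A final segment of the radius to $\zeta$ lies in a single component $V$ of $F^{-1}(U)$, so $r\zeta\to(F|_V)^{-1}(w)\in\D$ as $r\to1$, which is absurd. Thus all finite radial limits of $F$ lie in $i\R\cup E$. If $F\in H^1$, then, since $E$ is countable, Theorem \ref{TB} gives $\re F^*=0$ almost everywhere. It follows that $\re F(0)=0$, contrary to $F(0)\in\Ha$.
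\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L2} gives $h(D)=1$. The function $e^{i\pi/4}(1-z)^{-1/2}$ maps $\D$ into the open first quadrant, which lies in $D$. Hence $b(D)\leq2$ by Lemma \ref{L1}(b).

Now let $f\in\Hol(\D,D)$ and fix $z\in\D$. Choose $s=2^n$, $n\in\Z$, so that $x=|f(z)|/s$ lies in $[1,2]$. Since $\re f>0$ and $f$ omits $s$, the function $g=(f-s)/(f+s)$ maps $\D$ into $\D$ and has no zeros. As $g'=2sf'/(f+s)^2$, inequality \eqref{zerofree} yields
\[
(1-|z|^2)\frac{|f'(z)|}{|f(z)|}
\leq\frac{|f(z)+s|^2}{e\,s\,|f(z)|}
\leq\frac{(1+x)^2}{e\,x}
\leq\frac{9}{2e}<\frac53.
\]
The final bound does not depend on $z$. Integrating along a radius, we find
\[
|f(z)|\leq|f(0)|\left(\frac{1+|z|}{1-|z|}\right)^{5/6},\qquad z\in\D.
\]
By Lemma \ref{L1}(a), $b(f)\geq6/5$. Therefore $b(D)\geq6/5$.
\end{proof}

\section{Proofs of Theorems \ref{T2}, \ref{T3} and Corollary \ref{C1}}

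In this section, Schottky's theorem \cite[Chapter XII]{Con1} takes the place of \eqref{zerofree}.

\begin{known}\label{TC}
For each $K>0$, the functions $g\in\Hol(\D,\C\setminus\{0,1\})$ with $|g(0)|\leq K$ are uniformly bounded on each compact subset of $\D$.
\end{known}

\begin{lemma}\label{L3}
Let $G$ be a domain and let $\gamma,R>0$. Suppose that $|f'(0)|\leq2\gamma|f(0)|$ for all $f\in\Hol(\D,G)$ with $|f(0)|\geq R$. Then $b(G)\geq1/\gamma$.
\end{lemma}

\begin{proof}
Let $f\in\Hol(\D,G)$. Composing with automorphisms of $\D$, we get $(1-|z|^2)|f'(z)|\leq2\gamma|f(z)|$ wherever $|f(z)|\geq R$. Integrate along $[0,z]$, starting from the last point where $|f|\leq R$, or from $0$ if there is no such point. This gives
\[
|f(z)|\leq\max\{R,|f(0)|\}\left(\frac{1+|z|}{1-|z|}\right)^{\gamma},
\]
and Lemma \ref{L1}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f\in\Hol(\D,G)$ with $|f(0)|>2|z_1|$, and let $j$ be the first index with $|z_j|\geq|f(0)|$. Then $|z_j|\leq M|f(0)|$, so
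\[
\tfrac12|f(0)|\leq|z_j-z_1|\leq(M+1)|f(0)|.
\]
The function $g=(f-z_1)/(z_j-z_1)$ omits $0$ and $1$, and $|g(0)|\leq3$. By Theorem \ref{TC} and Cauchy's estimate, $|g'(0)|\leq L$ for an absolute constant $L$. Hence $|f'(0)|\leq L(M+1)|f(0)|$, and Lemma \ref{L3} gives the result with $c=2/L$.
\end{proof}

The next proof is a rescaling argument. Rescaled limits are used by Karafyllia \cite{Krf2} to estimate Hardy numbers of simply connected domains.

\begin{proof}[Proof of Theorem \ref{T3}]
The function $(1-z)^{-2a/\pi}$ maps $\D$ into $S_a$, so $b(G)\leq\pi/(2a)$ by Lemma \ref{L1}(b).

For the reverse inequality, it suffices to show that for each $\gamma>2a/\pi$ the hypothesis of Lemma \ref{L3} holds with some $R$. Suppose that it fails for some such $\gamma$. Then there are $f_n\in\Hol(\D,G)$ with $R_n=|f_n(0)|\to+\infty$ and $|f_n'(0)|>2\gamma R_n$. Put $g_n=f_n/R_n$. By \eqref{dense}, every $w\notin S_a$ is the limit of a sequence $w_n\notin g_n(\D)$.

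Take such sequences $u_n\to0$ and $v_n\to-1$, and apply Theorem \ref{TC} to $(g_n-u_n)/(v_n-u_n)$ for large $n$. We see that a subsequence of $(g_n)$ converges locally uniformly to a holomorphic function $g$ with $|g(0)|=1$ and $|g'(0)|\geq2\gamma$. In particular, $g$ is nonconstant. Hurwitz's theorem, applied to $g_n-w_n$, shows that $g$ omits every $w\notin S_a$. Thus $u=g^{\pi/(2a)}$ maps $\D$ into $\Ha$, while $|u(0)|=1$ and $|u'(0)|\geq\pi\gamma/a>2$. This contradicts \eqref{SP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $a=\pi/(2q)$ and $G=S_{\pi/(2p)}\setminus E_a$. This domain contains $S_a$ and omits $E_a$, so $b(G)=q$ by Theorem \ref{T3}. The function $w^p$ maps $G$ conformally onto a domain $\Ha\setminus E$ as in Lemma \ref{L2}. Since $h(f)=p\,h(f^p)$ for all $f\in\Hol(\D,G)$, we conclude that $h(G)=p\,h(\Ha\setminus E)=p$.
\end{proof}

\end{document}
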